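\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\operatorname{\mathsf{E}}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vare}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{The exact order of merging approximation in generalized
St.~Petersburg games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

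\begin{abstract}
The exact order of the error is determined for the merging asymptotic
expansions of Cs\"org\H{o} and Pap in generalized St.~Petersburg games, for
every tail parameter $\alpha\in(0,2)$, every coin and every length of the
expansion. It depends on the arithmetic nature of the ratio $\theta$ of
consecutive payoffs. If $\theta$ is transcendental, the expansions reach every
polynomial accuracy. If $\theta$ is algebraic, their accuracy stops at
$n^{-\kappa}(\log n)^{-\nu/2}$, where $\kappa$ and $\nu$ are given explicitly
by the minimal polynomial of $\theta$, and no continuous approximation does
better. The previously known order $n^{-1/\alpha}$ is the limit only if
$\theta$ is an integer. The same rates hold with the weight $(1+|x|)^\alpha$,
which is best possible.
\end{abstract}

\section{Introduction}\label{intro}

Let $\alpha>0$ and $p\in(0,1)$, and put $q:=1-p$, $r:=1/q$ and
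$\theta:=r^{1/\alpha}$. The gain $X$ in a generalized St.~Petersburg game has
the distribution
\[
 \PP\{X=\theta^k\}=q^{k-1}p,\qquad k\in\NN:=\{1,2,\dots\}.
\]
We study the sum $S_n:=X_1+\dots+X_n$ of $n$ independent copies of $X$. The
number
\[
 \mu_j:=\frac{p}{q^{j/\alpha}-q},\qquad j\in\NN,\quad j\ne\alpha,
\]
equals $\EE(X^j)$ if $j<\alpha$, and it is negative if $j>\alpha$. The
characteristic function $\bff(t):=\EE(\ee^{\ii tX})$ is almost periodic, so
Cram\'er's condition $\limsup_{t\to\infty}|\bff(t)|<1$ always fails. For
$\alpha\ge2$ the sums are asymptotically normal, and we return to this range in
Section \ref{further}.

Unless stated otherwise, let $\alpha\in(0,2)$. Put
\[
 c_n:=\begin{cases}\mu_1n,&\text{if }\alpha\ne1,\\
                   pr\,n\log_rn,&\text{if }\alpha=1,\end{cases}
 \qquad
 \gamma_n:=\frac{n}{r^{\lceil\log_rn\rceil}},\qquad
 F_n(x):=\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}\le x\Big\}.
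\]
The sequence $F_n$ converges only along subsequences, see Martin-L\"of
\cite{ML} and Cs\"org\H{o} and Dodunekova \cite{CsD}. The limits are the
semistable distribution functions $G_\gamma$, $\gamma\in[q,1]$, with
characteristic functions $\ee^{y_\gamma(t)}$, where
\begin{equation}\label{y}
 y_\gamma(t):=\ii t\,d_\gamma+\sum_{k\in\ZZ}
 \big(\ee^{\ii tx_k}-1-\ii tx_k\iota_k\big)\frac{p\gamma}{qr^k},
 \qquad x_k:=\frac{\theta^k}{\gamma^{1/\alpha}}.
\end{equation}
Here $d_\gamma=0$ and $\iota_k=0$ if $\alpha<1$, while $d_\gamma=0$ and
$\iota_k=1$ if $\alpha>1$. If $\alpha=1$, then $d_\gamma=pr\log_r(1/\gamma)$,
and $\iota_k$ is $1$ for $k\le0$ and $0$ for $k\geq1$. Cs\"org\H{o}
\cite{Cs02} proved that $\sup_x|F_n(x)-G_{\gamma_n}(x)|=O(\rho_n)$, where
\[
 \rho_n:=\begin{cases}
 1/n,&\text{if }0<\alpha<1,\\
 [\log_rn]^2/n,&\text{if }\alpha=1,\\
 1/n^{(2-\alpha)/\alpha},&\text{if }1<\alpha<2.\end{cases}
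\]
In \cite{Cs07} he added the first correction terms, which for $\alpha=1$ reduce
the error to $O(1/n)$. Pap \cite{Pap} constructed expansions $G_{n,\ell-1}$ of
every length $\ell\in\NN$. For $\alpha\ne1$ he showed that
\begin{equation}\label{Pap}
 \Delta_{n,\ell}:=\sup_{x\in\RR}|F_n(x)-G_{n,\ell-1}(x)|
 =O\big(\rho_n^\ell+n^{-1/\alpha}\big),
\end{equation}
and that $n^{-1/\alpha}$ can be replaced by $o(n^{-1/\alpha})$ in the
non-lattice case $\theta\notin\NN$. For $\alpha\in(1,2)$ he obtained the same
bounds with the weight $1+|x|$. He suggested that these rates are optimal. To
our knowledge they have not been improved. Expansions for linear combinations
and for more general summands were given by Cs\"org\H{o} and Kevei \cite{CsK}
and Kevei \cite{Kev}. For the tails of $S_n$ and the role of the largest gain,
see Berkes, Gy\"orfi and Kevei \cite{BGK} and Fukker, Gy\"orfi and Kevei
\cite{FGK}.

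In this paper we find the exact order of $\Delta_{n,\ell}$ for all
$\alpha\in(0,2)$, $p\in(0,1)$ and $\ell\in\NN$. The term $n^{-1/\alpha}$ in
\eqref{Pap} is sharp in the lattice case, and in every other case it can be
improved by a power of $n$. If $\theta$ is transcendental, it can be dropped
altogether, without any Diophantine hypothesis.

Angst and Poly \cite{AP} and Bobkov \cite{Bob} showed, for the normal
approximation, that a polynomial lower bound on $1-|\bff(t)|$ can replace
Cram\'er's condition. To reach the exact order we locate the individual peaks
of $|\bff|$ and estimate their total contribution. This leads to the fractional
parts of $u\theta^k$. The passage from small fractional parts to a linear
recurrence, and the use of the box principle to find the recurrence, go back to
Thue and Pisot, see Salem \cite{Sal}. Quantitative forms were used by Bufetov
and Solomyak \cite{BS} and Varj\'u and Yu \cite{VY}. Counting values of integer
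polynomials at $\theta$ through their conjugates is an idea familiar from
Garsia \cite{Gar}.

Section \ref{constr} recalls the expansion in a form suited to Cauchy's
estimates. The uniform result is stated in Section \ref{unif} and proved in
Section \ref{proofunif}. Its nonuniform version is stated in Section
\ref{nonunif} and proved in Section \ref{proofnonunif}. The last two sections
treat lattice corrections and the finite-variance case.

Throughout, $c$ and $C$ are positive constants which may change from line to
line. They depend only on $\alpha$, $p$, $\ell$ and other parameters declared
fixed. We assume that $n$ is sufficiently large, and $a_n\asymp b_n$ means
$cb_n\le a_n\le Cb_n$.

\section{Construction of the expansion}\label{constr}

Fix $\beta$ with $\alpha/2<\beta<\min\{\alpha,1\}$. Uniformly in
$\gamma\in[q,1]$,
\begin{equation}\label{yest}
 c|t|^\alpha\le-\Re y_\gamma(t)\le C|t|^\alpha,\qquad
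 |y_\gamma(t)|\le C(|t|^\beta+t^2),\qquad t\in\RR .
\end{equation}
This follows by splitting the series \eqref{y} at $|t|x_k=1$; compare
Cs\"org\H{o} \cite[Lemma 3]{Cs02}, \cite[Lemma 3]{Cs07}. For integers
$k,j\ge0$ there is a function $G_\gamma^{(k,j)}$ of bounded variation,
vanishing at $-\infty$, with Fourier--Stieltjes transform
$(-\ii t)^k[y_\gamma(t)]^j\ee^{y_\gamma(t)}$, see \cite[Lemmas 4 and 6]{Cs07}.
It is infinitely differentiable by \eqref{yest}. We write $y:=y_{\gamma_n}$.

Introduce
\[
 R(w):=\sum_{j=2}^\infty\frac{\mu_jw^j}{j!},\qquad
 H(v,w):=\log\big(1+v+R(w)\big)-v .
\]
The function $R$ is entire and $H$ is holomorphic near $(0,0)$. In the
expansion $H=\sum_{k\ge2}H_k$ into homogeneous polynomials we have
$H_2=(\mu_2w^2-v^2)/2$. For $(Y,\tau)\in\CC^2$ put
\begin{equation}\label{vw}
 w:=\frac{\ii\tau}{n^{1/\alpha}},\qquad v:=\frac Yn+\frac{c_n}{n}\,w,\qquad
 U:=|Y|+|\tau| .
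\end{equation}
The terms of \eqref{y} with $k>-\lceil\log_rn\rceil$ correspond to the terms of
the series for $n(\bff(t/n^{1/\alpha})-1)$. Expanding the other terms in powers
of $t$ gives the identity
\begin{equation}\label{fid}
 \bff(t/n^{1/\alpha})=1+v+R(w),\qquad (Y,\tau)=(y(t),t),
\end{equation}
see Pap \cite[Section 2]{Pap}. Hence the characteristic function of $F_n$ is
\begin{equation}\label{fn}
 \bff_n(t)=\ee^{y(t)}\,\ee^{nH(v,w)}
\end{equation}
whenever $(v,w)$ is close enough to $(0,0)$.

Define polynomials $\Pi_m=\Pi_m(Y,\tau)$, depending on $n$, by
\[
 \exp\Big\{\frac nz\,H(zv,zw)\Big\}=\sum_{m=0}^\infty\Pi_mz^m .
\]
Thus $\Pi_0=1$ and
\begin{equation}\label{Pi}
 \Pi_m=\sum_{j=1}^m\frac{n^j}{j!}
 \sum_{\substack{k_1+\dots+k_j=m+j\\k_1,\dots,k_j\ge2}}
 H_{k_1}(v,w)\cdots H_{k_j}(v,w),\qquad m\in\NN .
\end{equation}
Let $G_{n,\ell-1}$ be the linear combination of the functions
$G_{\gamma_n}^{(k,j)}$ with Fourier--Stieltjes transform
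\[
 \bg_{n,\ell-1}(t):=\ee^{y(t)}\sum_{m=0}^{\ell-1}\Pi_m(y(t),t).
\]
For $\alpha\ne1$, the polynomial $\Pi_m$ collects the terms of order
$n^{-k/\alpha-j}$ with $k+j=m$ in the formal expansion of \eqref{fn}. For
$\alpha=1$ the same holds with $pr\log_rn$ in the role of $\mu_1$. So
$G_{n,\ell-1}$ is exactly the expansion of \cite[Section 3]{Pap}. For example,
$G_{n,0}=G_{\gamma_n}$ and
\[
 G_{n,1}=G_{\gamma_n}-\frac{G_{\gamma_n}^{(0,2)}}{2n}
 +\frac{(c_n/n)\,G_{\gamma_n}^{(1,1)}}{n^{1/\alpha}}
 -\frac{\big((c_n/n)^2-\mu_2\big)G_{\gamma_n}^{(2,0)}}{2n^{2/\alpha-1}} .
\]

\begin{lem}\label{Cauchy}
For every $\ell\in\NN$ we have $|\Pi_\ell|\le C\rho_n^\ell(1+U)^{2\ell}$ on
$\CC^2$. If $c_1>0$ is small enough, then $H(v,w)$ is holomorphic on
$\Omega_n:=\{(Y,\tau):\rho_n(1+U)^2<c_1\}$, and there
\[
 \Big|\ee^{nH(v,w)}-\sum_{m=0}^{\ell-1}\Pi_m\Big|
 \le C\rho_n^\ell\,U^2(1+U)^{2\ell-2}.
\]
\end{lem}

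\begin{proof}
Put $\delta_n:=\sqrt{\rho_n/n}$. In each of the three ranges of $\alpha$ we
have $\delta_n\le\rho_n$ and $|v|+|w|\le C\delta_nU$. Let
$z_0:=2c_1/(\rho_n(1+U)^2)$. If $|z|\le z_0$, then $|z|(|v|+|w|)\le Cc_1$. So,
for small $c_1$, the function $nH(zv,zw)/z$ is holomorphic in this disc, with
modulus at most $Cz_0\rho_nU^2\le CU^2/(1+U)^2$. Cauchy's inequality, applied
to its exponential minus $1$, gives $|\Pi_m|\le Cz_0^{-m}U^2/(1+U)^2$ for all
$m\ge1$, with $C$ independent of $m$. This is the first claim. On $\Omega_n$ we
have $z_0>2$, and summation over $m\ge\ell$ gives the second.
\end{proof}

\section{Uniform bounds in asymptotic expansions}\label{unif}

Suppose that $\theta$ is algebraic. Let
\[
 P(z)=a(z-\theta_1)\cdots(z-\theta_d),\qquad \theta_1=\theta,\quad a\in\NN,
\]
be its minimal polynomial, with coprime integer coefficients. Define
\begin{equation}\label{kappa}
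 \kappa:=\log_ra+\sum_{j=1}^d\max\Big\{\frac12,\ \log_r|\theta_j|\Big\},
 \qquad \nu:=\#\{j:|\theta_j|^2=r\},
\end{equation}
and put
\[
 \omega_n:=\begin{cases}
 n^{-\kappa}(\log n)^{-\nu/2},&\text{if $\theta$ is algebraic,}\\
 0,&\text{if $\theta$ is transcendental.}\end{cases}
\]

\begin{thm}\label{main}
For all $\alpha\in(0,2)$, $p\in(0,1)$ and $\ell\in\NN$,
\[
 \sup_{x\in\RR}\bigg|\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}\le x\Big\}
 -G_{n,\ell-1}(x)\bigg|\asymp\rho_n^\ell+\omega_n .
\]
If $\theta$ is algebraic, then also $\max_{s\in\RR}\PP\{S_n=s\}\asymp\omega_n$.
Hence no sequence of continuous functions approximates $F_n$ uniformly with
error $o(\omega_n)$.
\end{thm}

The term $j=1$ in \eqref{kappa} equals $1/\alpha$. If $\theta\in\NN$, then
$\omega_n=n^{-1/\alpha}$ and \eqref{Pap} is sharp. If $\theta$ is algebraic and
$\theta\notin\NN$, then $d\ge2$ or $a\ge2$, so that
\[
 \kappa\ge\frac1\alpha+\min\Big\{\frac12,\ \log_r2\Big\}.
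\]
In particular, for $\alpha=1$ longer expansions do improve on the error
$O(1/n)$, unless $r\in\NN$. For each $\alpha$, the number $\theta$ is
transcendental for all but countably many $p$, and then
$\Delta_{n,\ell}\asymp\rho_n^\ell$ for every $\ell$. By the Gelfond--Schneider
theorem this happens, for instance, if $p=1/2$ and $\alpha=\sqrt2$. Some
algebraic examples follow. In the last one $d$ and $m$ are coprime positive
integers.
\[
\begin{array}{c|c|c|c}
 \alpha&p&\theta&\omega_n\\ \hline
 1&1/2&2&n^{-1}\\
 1&1/3&3/2&n^{-\log3/\log(3/2)}\\
 1&(3-\sqrt5)/2&(1+\sqrt5)/2&n^{-3/2}\\
 d/m&1/2&2^{m/d}&n^{-m}
\end{array}
\]

\section{Proof of Theorem \ref{main}}\label{proofunif}

The five lemmas of this section hold for every $\alpha>0$. Let $\|x\|$ be the
distance from $x$ to $\ZZ$, and put
\[
 b:=\theta(\theta-1),\qquad \psi(u):=\sum_{k=0}^\infty q^k\|u\theta^k\|^2 .
\]
For a given $u$ we write $u\theta^k=m_k+e_k$, with $m_k\in\ZZ$ and
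$|e_k|=\|u\theta^k\|$.

\begin{lem}\label{psi}
We have $1-|\bff(s)|\ge c\,\psi(bs/2\pi)$ for all $s\in\RR$, and
$\psi(u)\ge c|u|^\alpha$ for $|u|\le3/4$.
\end{lem}

\begin{proof}
Write $\bff(s)=|\bff(s)|\ee^{\ii\vartheta}$ and
$D_k:=|\ee^{\ii s\theta^k}-\ee^{\ii\vartheta}|^2$. Then
$2(1-|\bff(s)|)=\sum_{k\ge1}pq^{k-1}D_k$. With $u=bs/2\pi$,
\[
 16\|u\theta^k\|^2\le|\ee^{\ii s\theta^{k+2}}-\ee^{\ii s\theta^{k+1}}|^2
 \le2(D_{k+2}+D_{k+1}).
\]
Multiplying by $q^k$ and summing gives the first claim. If $0<|u|\le1/2$,
choose $k\ge0$ with $1/(2\theta)<|u|\theta^k\le1/2$. Then
$\psi(u)\ge q^k/(4\theta^2)\ge c|u|^\alpha$. If $1/2\le|u|\le3/4$, then
$\psi(u)\ge1/16$.
\end{proof}

First let $\theta$ be algebraic. Let $\sigma_j$ be the embedding of
$\QQ(\theta)$ into $\CC$ with $\sigma_j\theta=\theta_j$, and let
$\Tr:=\sum_j\sigma_j$ be the trace. With $N:=\lceil\log_rn\rceil$, put
\[
 B_j:=\Big(n\sum_{k=0}^Nq^k|\theta_j|^{2k}\Big)^{1/2},\qquad
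 A_n:=a^NB_1\cdots B_d .
\]
According as $|\theta_j|^2$ is smaller than, equal to or larger than $r$, the
order of $B_j$ is $\sqrt n$, $\sqrt{n\log n}$ or $n^{\log_r|\theta_j|}$.
Therefore $A_n\asymp1/\omega_n$. Consider the additive groups
\[
 \cM_K:=\ZZ+\ZZ\theta+\dots+\ZZ\theta^K,\qquad
 \Gamma_K:=\{\xi\in\QQ(\theta):\Tr(\xi\cM_K)\subset\ZZ\}.
\]

\begin{lem}\label{norm}
For $K\ge d-1$, the index of $\cM_{d-1}$ in $\cM_K$ is $a^{K-d+1}$. For
$K\ge2d-2$ and $\xi\in\Gamma_K\setminus\{0\}$,
\[
 \prod_{j=1}^d|\sigma_j\xi|\ge c\,a^K .
\]
\end{lem}

\begin{proof}
Let $k\ge d-1$. The group $\cM_{k+1}/\cM_k$ is generated by $\theta^{k+1}$, and
$P(\theta)=0$ gives $a\theta^{k+1}\in\cM_k$. Conversely, if
$m\theta^{k+1}\in\cM_k$ with $m\in\NN$, then $\theta$ is a root of an integer
polynomial with leading coefficient $m$. By Gauss's lemma $a$ divides $m$. So
this group has order $a$, which proves the first claim.

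Let $\zeta_1,\dots,\zeta_d$ be a $\ZZ$-basis of $\cM_{K-d+1}$, and let
$W:=|\det(\theta_j^k)_{1\le j\le d,\,0\le k<d}|>0$. By the first claim,
$|\det(\sigma_j\zeta_l)|=Wa^{-(K-2d+2)}$. The matrix
$(\Tr(\xi\theta^k\zeta_l))_{0\le k<d,\,1\le l\le d}$ has integer entries. It is
the product of $(\theta_j^k)^\top$, $\operatorname{diag}(\sigma_j\xi)$ and
$(\sigma_j\zeta_l)$. Its determinant is thus a nonzero integer of modulus
$W^2a^{-(K-2d+2)}\prod_j|\sigma_j\xi|$.
\end{proof}

The next lemma is the main step. An integral is taken to be zero if its upper
limit is smaller than its lower limit.

\begin{lem}\label{alg}
If $\theta$ is algebraic, then for all fixed $\vare,c_0,b_0>0$,
\[
 \int_\vare^{b_0A_n/B_1}\ee^{-c_0n\psi(u)}\,\frac{\dd u}u=O(\omega_n).
\]
\end{lem}

\begin{proof}
Put $A':=A_n/B_1$ and
$E_i:=\{u\in[\vare,b_0A']:n\psi(u)\le r^i\}$ for integers $0\le i\le N/2$. Write
$P(z)=\sum_la_lz^l$, and fix $i_0\in\NN$ with $r^{(1-i_0)/2}\sum_l|a_l|<1$. Put
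$K:=N-i-i_0$, so that $K\ge2d$ for large $n$.

Let $u\in E_i$. For $0\le k\le K$ we have $e_k^2\le r^{k+i}/n\le r^{1-i_0}$.
Hence, for $0\le k\le K-d$, the integer
$\sum_la_lm_{k+l}=-\sum_la_le_{k+l}$ has modulus less than $1$, and so it
vanishes. The trace form is nondegenerate, so there is a $\xi\in\QQ(\theta)$
with $\Tr(\xi\theta^k)=m_k$ for $0\le k<d$. By the recurrence just found, this
equality holds for all $0\le k\le K$. Thus $\xi\in\Gamma_K$ and
\[
 e_k=\sum_{j=1}^d\eta_j\theta_j^k\quad(0\le k\le K),\qquad
 \eta_1:=u-\xi,\qquad \eta_j:=-\sigma_j\xi\quad(j\ge2).
\]
Inverting the Vandermonde matrix, we get
$|\eta_j|^2|\theta_j|^{2k}\le C\sum_{l=0}^{d-1}e_{k+l}^2$ for
$0\le k\le K-d+1$. Multiplication by $nq^k$ and summation give
\[
 |\eta_j|^2\,n\sum_{k=0}^{K-d+1}q^k|\theta_j|^{2k}\le Cn\psi(u)\le Cr^i .
\]
The last sum has $i+i_0+d-1$ fewer terms than the one in $B_j^2$, and each
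additional term multiplies it by at most $1+q|\theta_j|^2$. Consequently there
is a constant $C_0>1$ such that, with $\Lambda:=C_0^{i+1}$,
\begin{equation}\label{box}
 |u-\xi|\le\frac\Lambda{B_1},\qquad
 |\sigma_j\xi|\le\frac\Lambda{B_j}\quad(2\le j\le d).
\end{equation}
By Lemma \ref{norm} we may choose $C_0$ so large that also
$\prod_j|\sigma_j\xi'|\ge a^N/\Lambda$ for every nonzero $\xi'\in\Gamma_K$.

Fix $\zeta\in(0,1/2)$ with $C_0^\zeta\le r^{1/4}$, and let
$i\le I:=\lfloor\zeta N\rfloor$. Since $B_1\ge\sqrt n$, we have
$\Lambda/B_1\le Cn^{-1/4}\le\vare/2$. So $u/2\le\xi\le2u$ in \eqref{box}. Let
$\Xi$ be the set of all $\xi\in\Gamma_K$ with $|\sigma_j\xi|\le\Lambda/B_j$ for
$2\le j\le d$. Applying the norm bound to differences, we see that distinct
points of $\Xi$ are at distance at least $A'/(2\Lambda)^d$ on the real line.
Since $0\in\Xi$, the interval $(0,2b_0A']$ contains at most $2b_0(2\Lambda)^d$
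points of $\Xi$, and each of them is at least $A'/(2\Lambda)^d$. Therefore
\[
 \int_{E_i}\frac{\dd u}u\le\sum_{\xi\in\Xi\cap(0,2b_0A']}
 \frac{2\Lambda}{B_1}\cdot\frac2\xi\le\frac{C\Lambda^{2d+1}}{A_n}.
\]
Split the range of integration into $E_0$, the sets $E_i\setminus E_{i-1}$ with
$1\le i\le I$, and the complement of $E_I$. The integral in the lemma is then
at most
\[
 \frac C{A_n}\Big(1+\sum_{i=1}^\infty C_0^{(2d+1)i}\ee^{-c_0r^{i-1}}\Big)
 +C\ee^{-c_0r^I}\log n .
\]
The series converges and $r^I\ge qn^\zeta$, so this is $O(\omega_n)$.
\end{proof}

\begin{lem}\label{atom}
If $\theta$ is algebraic, then $\max_s\PP\{S_n=s\}\ge c\,\omega_n$.
\end{lem}

\begin{proof}
The event $\{X_1,\dots,X_n\le\theta^N\}$ has probability
$(1-q^N)^n\ge(1-1/n)^n\ge1/4$. Conditionally on it, $S_n\in\cM_N$, and
$\sigma_jS_n$ is a sum of independent random variables with total variance at
most
\[
 \frac n{1-q^N}\sum_{k=1}^Npq^{k-1}|\theta_j|^{2k}\le rB_j^2 .
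\]
Let $z_j$ be the conditional mean of $\sigma_jS_n$. By Chebyshev's inequality,
with probability at least $1/8$ the sum $S_n$ lies in
\[
 \big\{x\in\cM_N:|\sigma_jx-z_j|\le\sqrt{2dr}\,B_j\ \text{ for }1\le j\le d\big\}.
\]
Take the $d_1$ real embeddings and one from each of the $d_2$ pairs of complex
embeddings. They map $\cM_{d-1}$ onto a fixed lattice in
$\RR^{d_1}\times\CC^{d_2}$. The inequalities above confine the image of $x$ to
a product of intervals and discs of radii at least $1$, whose volume is
$O(B_1\cdots B_d)$. So each coset of $\cM_{d-1}$ has $O(B_1\cdots B_d)$ points
in the set. By Lemma \ref{norm} the set has $O(A_n)$ points, and one of them
carries probability at least $c/A_n$.
\end{proof}

We turn to transcendental $\theta$.

\begin{lem}\label{trans}
If $\theta$ is transcendental and $\vare,L>0$ are fixed, then for all large $n$
we have $\psi(u)>n^{-1/2}$ for every $u\in[\vare,n^L]$.
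\end{lem}

\begin{proof}
Suppose that $\psi(u)\le n^{-1/2}$ for some $u\in[\vare,n^L]$. Put
$K:=\lfloor\frac14\log_rn\rfloor$. Then $|e_k|\le n^{-1/8}$ for $0\le k\le K$.
Define a linear form on the rational polynomials of degree at most $K$ by
$\cL(z^k):=m_k$. If $Q$ is such a polynomial and $|Q|_1$ is the sum of the
moduli of its coefficients, then
\begin{equation}\label{L}
 |\cL(Q)-uQ(\theta)|\le n^{-1/8}|Q|_1 .
\end{equation}

Let $D,M\in\NN$. The $(M+1)^{D+1}$ polynomials of degree at most $D$ with
coefficients in $\{0,\dots,M\}$ take values in $[0,(D+1)M\theta^D]$ at
$\theta$. By the box principle there is a nonzero $Q\in\ZZ[z]$ of degree at
most $D$, with coefficients bounded by $M$ in modulus, such that
$|Q(\theta)|\le(2\theta/M)^D$. By \eqref{L}, for $0\le k\le K-D$,
\[
 |\cL(z^kQ)|\le n^{L+1/\alpha}(2\theta/M)^D+(D+1)Mn^{-1/8}.
\]
We use this twice. First take a constant $D=D_1>16(L+1/\alpha)$ and
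$M=\lfloor n^{1/16}\rfloor$. Then take $D=D_2:=\lfloor K/2\rfloor$ and a
constant $M=M_2>2\theta r^{8(L+1/\alpha)}$. In both cases the right-hand side
tends to zero, while $\cL(z^kQ)$ is an integer. So for large $n$ we obtain
polynomials $Q_1$ and $Q_2$ with $\cL(z^kQ_i)=0$ for $0\le k\le K-D_i$.

Let $Q_0\in\ZZ[z]$ be a primitive greatest common divisor of $Q_1$ and $Q_2$.
We can write $Q_0=U_1Q_1+U_2Q_2$ with $U_1,U_2\in\QQ[z]$, $\deg U_1\le D_2$ and
$\deg U_2\le D_1$. Since $D_1+D_2\le K$, it follows that $\cL(Q_0)=0$.

The degree of $Q_0$ is at most $D_1$, because $Q_0$ divides $Q_1$. Because it
divides $Q_2$, its leading coefficient has modulus at most $M_2$ by Gauss's
lemma, and its roots have modulus at most $M_2+1$ by Cauchy's bound. Thus $Q_0$
belongs to a finite set of nonzero integer polynomials which does not depend on
$n$ or $u$. As $\theta$ is transcendental, $|Q_0(\theta)|\ge c$. But \eqref{L}
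gives $\vare|Q_0(\theta)|\le Cn^{-1/8}$, a contradiction for large $n$.
\end{proof}

Now let $\alpha\in(0,2)$ and $\ell\in\NN$. Put
\[
 \lambda_n(t):=n\big(1-|\bff(t/n^{1/\alpha})|\big),\qquad V:=\rho_n^{-1/5},
\]
so that $|\bff_n|\le\ee^{-\lambda_n}$ and $V=o(n^{1/\alpha})$. Let $T:=A_n$ if
$\theta$ is algebraic, and $T:=n^{\ell+1/\alpha}$ otherwise. Since
$B_1\asymp n^{1/\alpha}$ and $\rho_n\geq1/n$, in both cases $T\ge V$ and
$1/T=O(\rho_n^\ell+\omega_n)$. By Lemma \ref{psi},
\begin{equation}\label{mid}
 \lambda_n(t)\ge c|t|^\alpha\qquad\text{for }|t|\le\frac{3\pi}{2b}\,n^{1/\alpha}.
\end{equation}
For larger $t$ we substitute $u=bt/(2\pi n^{1/\alpha})$ and use Lemma \ref{psi}
together with Lemma \ref{alg} or Lemma \ref{trans}. This yields
\begin{equation}\label{high}
 \int_{V/4}^T\ee^{-\lambda_n(t)/4}\,\frac{\dd t}t=O(\rho_n^\ell+\omega_n).
\end{equation}

\medskip\noindent\emph{The upper bound.}
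We use Esseen's inequality \cite{Ess}, see also Petrov \cite[Chapter V]{Pet}.
Let $F$ be a distribution function, and let $G$ be a differentiable function of
bounded variation with $G(-\infty)=0$ and $G(\infty)=1$. If $f$ and $g$ are
their Fourier--Stieltjes transforms, then for every $T>0$,
\begin{equation}\label{Esseen}
 \sup_x|F(x)-G(x)|\le C\int_0^T\frac{|f(t)-g(t)|}t\,\dd t
 +\frac CT\sup_x|G'(x)| .
\end{equation}
By \eqref{yest} and Lemma \ref{Cauchy},
$|\bg_{n,\ell-1}(t)|\le C\ee^{-c|t|^\alpha}$. So $G_{n,\ell-1}'$ is bounded
uniformly in $n$. For $|t|\le V$ the point $(y(t),t)$ lies in $\Omega_n$,
because $\rho_nV^4\to0$. Hence \eqref{fn}, \eqref{yest} and Lemma \ref{Cauchy}
give
\[
 |\bff_n(t)-\bg_{n,\ell-1}(t)|\le C\rho_n^\ell|t|^{2\beta}\ee^{-c|t|^\alpha},
 \qquad|t|\le V .
\]
On $[V,T]$ we estimate the two transforms separately, using \eqref{high} for
$\bff_n$. Now \eqref{Esseen} gives $\Delta_{n,\ell}=O(\rho_n^\ell+\omega_n)$.

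\medskip\noindent\emph{The lower bound.}
Since $G_{n,\ell-1}$ is continuous,
$2\Delta_{n,\ell}\ge\max_s\PP\{S_n=s\}$. With Lemma \ref{atom} this gives
$\Delta_{n,\ell}\ge c\,\omega_n$. With the upper bound for a large $\ell$, it
also gives $\max_s\PP\{S_n=s\}=O(\omega_n)$ for algebraic $\theta$.

It remains to show that $\Delta_{n,\ell}\ge c\rho_n^\ell$. We identify the
leading term, in the spirit of Hall \cite{Hall}. Suppose that
$\Delta_{n,\ell}/\rho_n^\ell\to0$ along a subsequence. We may assume that
$\gamma_n\to\gamma\in[q,1]$ along it, and then $y(t)\to y_\gamma(t)$ for every
$t$. We claim that $\rho_n^{-\ell}\Pi_\ell(y(t),t)$ converges to a continuous
function $\pi_\ell(t)$ which is not identically zero.

If $\alpha<1$, then $(nv,nw)\to(y_\gamma(t),0)$. By \eqref{Pi}, the limit is a
polynomial in $y_\gamma(t)$ with leading term
$(-y_\gamma(t)^2/2)^\ell/\ell!$. It is nonzero for large $|t|$ by \eqref{yest}.
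If $\alpha\ge1$, then $n\delta_n\to\infty$, and the $j$th term of \eqref{Pi}
with $m=\ell$ is $O(\rho_n^\ell(n\delta_n)^{j-\ell})$. Only $j=\ell$
contributes to the limit, and
\[
 \frac{nH_2(v,w)}{\rho_n}=H_2\Big(\frac v{\delta_n},\frac w{\delta_n}\Big)\to
 \begin{cases}p^2r^2t^2/2,&\text{if }\alpha=1,\\
 (\mu_1^2-\mu_2)t^2/2,&\text{if }\alpha>1.\end{cases}
\]
Since $\mu_2<0$, the claim follows.

Choose a smooth compactly supported $\varphi$ with
$\int\ee^{y_\gamma}\pi_\ell\,\varphi\,\dd t\ne0$, and put
$\widehat\varphi(x):=\int\ee^{\ii tx}\varphi(t)\,\dd t$. On the support of
$\varphi$, Lemma \ref{Cauchy} gives
$\bff_n-\bg_{n,\ell-1}=\ee^{y}\Pi_\ell+O(\rho_n^{\ell+1})$. By bounded
convergence, $\rho_n^{-\ell}\int(\bff_n-\bg_{n,\ell-1})\varphi\,\dd t$ has a
nonzero limit. On the other hand, integration by parts gives
\[
 \Big|\int(\bff_n-\bg_{n,\ell-1})\varphi\,\dd t\Big|
 =\Big|\int\widehat\varphi\;\dd(F_n-G_{n,\ell-1})\Big|
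 \le\Delta_{n,\ell}\int|\widehat\varphi\,'|\,\dd x=o(\rho_n^\ell).
\]
This contradiction completes the proof of Theorem \ref{main}. \qed

\section{Nonuniform bounds in asymptotic expansions}\label{nonunif}

\begin{thm}\label{mainnon}
For all $\alpha\in(0,2)$, $p\in(0,1)$ and $\ell\in\NN$,
\[
 \sup_{x\in\RR}\,(1+|x|)^\alpha
 \bigg|\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}\le x\Big\}-G_{n,\ell-1}(x)\bigg|
 \asymp\rho_n^\ell+\omega_n .
\]
The weight is optimal: for every $n$ and every continuous function $G$,
\[
 \limsup_{x\to\infty}x^\alpha|F_n(x)-G(x)|>0 .
\]
\end{thm}

For $\alpha\in(1,2)$ this improves both the weight and the rate of
\cite[Section 5]{Pap}, where $\alpha\le1$ is not treated. (The third remainder
in Proposition 5.1 there should be read as $o(n^{-1/\alpha})$, which is what
its proof gives.) For the classical game, with $\alpha=1$, $p=1/2$ and
$\ell=2$, the error at $x$ is at most $C/(n(1+|x|))$.

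\section{Proof of Theorem \ref{mainnon}}\label{proofnonunif}

The lower bound follows from Theorem \ref{main}. For the last statement, note
that $F_n$ has a jump of size at least $p^nq^{k-1}$ at the point
$x=(\theta^k+(n-1)\theta-c_n)/n^{1/\alpha}$, and that $x^\alpha\sim r^k/n$ as
$k\to\infty$.

For the upper bound we use second differences of the transforms in place of
their derivatives, which need not exist. Put
$\nabla_h\varphi(t):=\varphi(t+h)-\varphi(t)$ and
$\nabla_h^2\varphi:=\nabla_h\varphi+\nabla_{-h}\varphi$. Define
\begin{align*}
 \|\varphi\|_*&:=\int|\varphi|\,\dd t
 +\sup_{0<h\le1}h^{-\alpha}\int|\nabla_h^2\varphi|\,\dd t,\\
 [\varphi](t)&:=|\varphi(t)|+\sup_{0<|h|\le1}
 \bigg(\frac{|\nabla_h\varphi(t)|}{|h|^{\alpha/2}}
 +\frac{|\nabla_h^2\varphi(t)|}{|h|^\alpha}\bigg).
\end{align*}
Passing to $\nabla_h^2\varphi$ multiplies
$\int\ee^{-\ii tx}\varphi(t)\,\dd t$ by $2\cos hx-2$. Taking $h=1/|x|$ for
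$|x|\ge1$, we obtain
\begin{equation}\label{decay}
 (1+|x|)^\alpha\Big|\int\ee^{-\ii tx}\varphi(t)\,\dd t\Big|\le C\|\varphi\|_*,
 \qquad \|\varphi\|_*\le\int[\varphi](t)\,\dd t .
\end{equation}
The identity
\begin{equation}\label{prod}
 \nabla_h^2(\varphi_1\varphi_2)=\varphi_1\nabla_h^2\varphi_2
 +\varphi_2\nabla_h^2\varphi_1+\nabla_h\varphi_1\nabla_h\varphi_2
 +\nabla_{-h}\varphi_1\nabla_{-h}\varphi_2
\end{equation}
and its analogue for $\nabla_h$ show that
$[\varphi_1\varphi_2]\le C[\varphi_1][\varphi_2]$. If $\varphi$ is smooth, then
$[\varphi](t)$ is at most a constant times the maximum of
$|\varphi|+|\varphi'|+|\varphi''|$ on $[t-1,t+1]$.

Fix an even, infinitely differentiable function $\chi$ with $\chi=1$ on
$[-\frac13,\frac13]$, $\chi=0$ outside $[-\frac23,\frac23]$ and
$\sum_{j\in\ZZ}\chi(t+j)=1$. The following lemma is a smooth variant of the
inequality of Prawitz \cite{Pra}.

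\begin{lem}\label{smooth}
There is an infinitely differentiable function $\chi_1$, supported in
$[-\frac12,\frac12]$, with the following property. For $F$, $G$, $f$, $g$ and
$T$ as in \eqref{Esseen},
\[
 \sup_x\,(1+|x|)^\alpha|F(x)-G(x)|\le
 C\Big\|\frac{\chi(t/T)f(t)-g(t)}t\Big\|_*+\frac CT\|\chi_1(t/T)f(t)\|_* .
\]
\end{lem}

\begin{proof}
Let $J$ be the function with $J(-\infty)=0$ and Fourier--Stieltjes transform
$\chi$. The function
$J_1(x):=\sup_{|x'-x|\le1}|\mathbf 1\{x'\ge0\}-J(x')|$ is bounded and decreases
faster than any power of $|x|$. Take a Schwartz function $W_0\ge0$ with
$\int_{-1}^1W_0\,\dd x=1$ whose Fourier transform is supported in
$[-\frac12,\frac12]$. Then $W_1:=J_1*W_0$ satisfies
$W_1(x)\ge|\mathbf 1\{x\ge0\}-J(x)|$. Its transform
$\chi_1(t):=\int\ee^{\ii tx}W_1(x)\,\dd x$ is smooth and supported in
$[-\frac12,\frac12]$. For $F_T(x):=\int J(T(x-x'))\,\dd F(x')$ we get
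\[
 |F(x)-F_T(x)|\le\int W_1(T(x-x'))\,\dd F(x')
 =\frac1{2\pi T}\int\ee^{-\ii tx}\chi_1(t/T)f(t)\,\dd t .
\]
We may assume that the first norm in the lemma is finite. The inversion formula
and the Riemann--Lebesgue lemma then give
\[
 F_T(x)-G(x)=\frac{\ii}{2\pi}\int\ee^{-\ii tx}\,
 \frac{\chi(t/T)f(t)-g(t)}t\,\dd t .
\]
It remains to apply \eqref{decay} to both integrals.
\end{proof}

\begin{lem}\label{fdiff}
For all $t\in\RR$ we have $[\bff_n](t)\le C\ee^{-\lambda_n(t)/4}$.
\end{lem}

\begin{proof}
Let $\phi$ be the characteristic function of $Z:=(X-c_n/n)/n^{1/\alpha}$, so
that $\bff_n=\phi^n$. Let $|h|\le1$. By \eqref{fid} at $t=h$,
\[
 \phi(h)=\big(1+v+R(w)\big)\ee^{-wc_n/n}
 =1+\frac{y(h)}n+O(\delta_n^2|h|^{2\beta}).
\]
Since $n\delta_n^2=\rho_n\le1$ and $2\beta>\alpha$, it follows from
\eqref{yest} that
\[
 n|\phi(h)-1|\le C|h|^{\alpha/2},\qquad
 n\EE|\ee^{\ii hZ}-1|^2=2n(1-\Re\phi(h))\le C|h|^\alpha .
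\]
Write $\lambda:=\lambda_n(t)$ and $\phi(t)=|\phi(t)|\ee^{\ii\vartheta}$. Then
$\EE|\ee^{\ii tZ}-\ee^{\ii\vartheta}|^2=2\lambda/n$ and
\[
 \nabla_h\phi(t)=\EE\big[(\ee^{\ii tZ}-\ee^{\ii\vartheta})(\ee^{\ii hZ}-1)\big]
 +\ee^{\ii\vartheta}(\phi(h)-1).
\]
By the Cauchy--Schwarz inequality,
$n|\nabla_h\phi(t)|\le C(1+\sqrt\lambda)|h|^{\alpha/2}$. Also
$n|\nabla_h^2\phi(t)|\le2n(1-\Re\phi(h))\le C|h|^\alpha$. Every point $z$ on the
segments from $\phi(t)$ to $\phi(t\pm h)$ satisfies $|z|\le1$ and
$|z|\le1-(\lambda-C-C\sqrt\lambda)/n$. Hence $|z|^{n-2}\le C\ee^{-\lambda/3}$.
Taylor's formula for $z^n$ at $\phi(t)$ now gives
$[\bff_n](t)\le C(1+\lambda)\ee^{-\lambda/3}$.
\end{proof}

\begin{lem}\label{gdiff}
For all $t\in\RR$ we have $[\bg_{n,\ell-1}](t)\le C\ee^{-c|t|^\alpha}$.
Further, let $\Psi_n$ be holomorphic on $\Omega_n$ with
\begin{equation}\label{Psi}
 |\Psi_n(Y,\tau)|\le C\rho_n^\ell\,|\ee^Y|\,U^2(1+U)^{2\ell-2}.
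\end{equation}
Then $D_n(t):=\chi(t/V)\Psi_n(y(t),t)$ satisfies
$\|D_n\|_*+\|D_n(t)/t\|_*=O(\rho_n^\ell)$.
\end{lem}

\begin{proof}
By \eqref{y}, with $\gamma=\gamma_n$,
\[
 y(t+h)-y(t)-y(h)=\sum_{k\in\ZZ}(\ee^{\ii tx_k}-1)(\ee^{\ii hx_k}-1)
 \frac{p\gamma}{qr^k}.
\]
The Cauchy--Schwarz inequality bounds this by
$2|\Re y(t)\,\Re y(h)|^{1/2}$. It is also immediate from \eqref{y} that
$|\nabla_h^2y(t)|\le2|\Re y(h)|$. So for $|h|\le1$,
\begin{equation}\label{ydiff}
 |\nabla_hy(t)|\le C\big(|h|^\beta+|th|^{\alpha/2}\big),\qquad
 |\nabla_h^2y(t)|\le C|h|^\alpha .
\end{equation}
Put $\varrho:=C_1(1+|t|)^{\alpha/2}$, with $C_1\ge1$ so large that
$|\nabla_hy(t)|+|h|\le\frac12\varrho|h|^{\alpha/2}$ for $|h|\le1$. Suppose that
$\Psi$ is holomorphic and bounded by $M$ on the polydisc with centre $(y(t),t)$
and radius $\varrho$. On the polydisc of half this radius, its first and second
partial derivatives are bounded by $CM/\varrho$ and $CM/\varrho^2$. By Taylor's
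formula and \eqref{ydiff}, the function $\varphi(s):=\Psi(y(s),s)$ then
satisfies $[\varphi](t)\le CM$.

On the larger polydisc, \eqref{yest} gives $U\le C(1+|t|)^2$ and
$|\ee^Y|\le C\ee^{-c|t|^\alpha}$. Taking $\Psi=\ee^Y\sum_{m<\ell}\Pi_m$ and
using Lemma \ref{Cauchy}, we get the first claim. If $|t|\le V$, the polydisc
lies in $\Omega_n$. Since $[D_n](t)=0$ for $|t|>V$, taking $\Psi=\Psi_n$ gives
\[
 [D_n](t)\le C\rho_n^\ell\ee^{-c|t|^\alpha},\qquad t\in\RR .
\]
This bounds $\|D_n\|_*$, and also the contribution of $|t|\ge2$ to the
integrals in $\|D_n(t)/t\|_*$.

It remains to treat $|t|\le2$. For $|t|\le3$ we have $\chi(t/V)=1$ and
$|D_n(t)|\le C\rho_n^\ell|t|^{2\beta}$. Hence
$\int_{-2}^2|D_n(t)/t|\,\dd t\le C\rho_n^\ell$, and for $0<h\le1$,
\[
 \int_{|t|\le2h}|\nabla_h^2(D_n/t)|\,\dd t
 \le4\int_{|t|\le3h}\frac{|D_n(t)|}{|t|}\,\dd t
 \le C\rho_n^\ell h^{2\beta}\le C\rho_n^\ell h^\alpha .
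\]
Now let $2h<|t|\le2$. On the segments from $(y(t),t)$ to $(y(t\pm h),t\pm h)$
we have $U\le C|t|^\beta$. By \eqref{Psi} and Cauchy's inequality, the first
partial derivatives of $\Psi_n$ are $O(\rho_n^\ell|t|^\beta)$ there, and the
second ones are $O(\rho_n^\ell)$. By \eqref{ydiff} and $\beta<\alpha$,
\[
 |\nabla_{\pm h}y(t)|+h\le C|t|^{\beta-\alpha/2}h^{\alpha/2}.
\]
Taylor's formula therefore yields
\[
 |\nabla_{\pm h}D_n(t)|\le C\rho_n^\ell|t|^{2\beta}(h/|t|)^{\alpha/2},\qquad
 |\nabla_h^2D_n(t)|\le C\rho_n^\ell|t|^{2\beta}(h/|t|)^\alpha .
\]
The function $1/t$ satisfies the same bounds with $1/|t|$ in place of
$\rho_n^\ell|t|^{2\beta}$. By \eqref{prod},
\[
 |\nabla_h^2(D_n/t)|\le C\rho_n^\ell h^\alpha|t|^{2\beta-\alpha-1},
\]
and the right-hand side is integrable over $[-2,2]$ because $2\beta>\alpha$.
\end{proof}

We apply Lemma \ref{smooth} to $F_n$ and $G_{n,\ell-1}$, with $T$ as in Section
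\ref{proofunif}. The function
$\Psi_n:=\ee^Y(\ee^{nH(v,w)}-\sum_{m<\ell}\Pi_m)$ satisfies \eqref{Psi} by
Lemma \ref{Cauchy}. By \eqref{fn},
\begin{equation}\label{split}
 \chi(t/T)\bff_n-\bg_{n,\ell-1}
 =D_n+\big(\chi(t/T)-\chi(t/V)\big)\bff_n-\big(1-\chi(t/V)\big)\bg_{n,\ell-1}.
\end{equation}
Divide by $t$. By Lemma \ref{gdiff}, the first and third terms have norm
$O(\rho_n^\ell)$. For $\varphi(t):=(\chi(t/T)-\chi(t/V))/t$ we have
$[\varphi](t)\le C/|t|$ if $V/4\le|t|\le T$, and $[\varphi](t)=0$ otherwise. So
the second term has norm $O(\rho_n^\ell+\omega_n)$ by Lemma \ref{fdiff} and
\eqref{high}. Finally, by Lemma \ref{fdiff}, \eqref{mid} and \eqref{high},
\[
 \frac1T\|\chi_1(t/T)\bff_n\|_*
 \le\frac CT\int_0^{V/4}\ee^{-ct^\alpha}\,\dd t
 +C\int_{V/4}^T\ee^{-\lambda_n(t)/4}\,\frac{\dd t}t
 =O(\rho_n^\ell+\omega_n).
\]
This proves Theorem \ref{mainnon}. \qed

\section{Asymptotic expansions in the lattice case and in the finite-variance
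case}\label{further}

In the lattice case the obstruction $\omega_n=n^{-1/\alpha}$ can be removed by
a continuity correction of Euler--Maclaurin type, as in the classical theory of
Esseen \cite{Ess}. If $\theta\in\NN$, the maximal span of $X$ is
$b=\theta(\theta-1)$. Put $\eta:=b/n^{1/\alpha}$. The jumps of $F_n$ lie in
\[
 \mathcal X_n:=\frac{n\theta-c_n}{n^{1/\alpha}}+\eta\ZZ .
\]
For $x\in\RR$ let $x^*:=\max\{x'\in\mathcal X_n:x'\le x\}+\eta/2$. Define $s_k$
by
\[
 \varsigma(z):=\frac{z/2}{\sin(z/2)}=\sum_{k=0}^\infty s_kz^{2k}
 =1+\frac{z^2}{24}+\cdots,
\]
and put
\[
 \widetilde G_{n,\ell-1}(x):=\sum_{k=0}^{\ell-1}(-1)^ks_k\eta^{2k}\,
 \frac{\dd^{2k}G_{n,\ell-1}(x)}{\dd x^{2k}} .
\]

\begin{thm}\label{lattice}
For $\alpha\in(0,2)$, $\theta\in\NN$ and $\ell\in\NN$,
\begin{align*}
 \sup_{x\in\mathcal X_n}(1+|x|)^\alpha
 \bigg|\frac1\eta\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}=x\Big\}
 -G_{n,\ell-1}'(x)\bigg|&=O(\rho_n^\ell),\\
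 \sup_{x\in\RR}\,(1+|x|)^\alpha\big|F_n(x)-\widetilde G_{n,\ell-1}(x^*)\big|
 &=O(\rho_n^\ell).
\end{align*}
\end{thm}

The first statement strengthens the local theorems of \cite[Section 7]{Pap},
which have no weight for $\alpha\le1$ and the weight $1+|x|$ for $\alpha>1$.
They are stated there with the span $\theta$, which must be replaced by $b$
when $\theta\ge3$. We do not construct discontinuous corrections for algebraic
$\theta\notin\NN$.

The quantity $\omega_n$ is defined for all $\alpha>0$. It also decides when the
classical Edgeworth expansion is valid. Let $m\ge3$ be an integer, let
$\alpha>m$, and put $\sigma^2:=\mu_2-\mu_1^2$. Denote by $\Phi_{m,n}$ the
Edgeworth approximation built from the first $m$ moments of $X$. Its last term
carries the factor $n^{-(m-2)/2}$, see Petrov \cite[Chapter VI]{Pet}.

\begin{thm}\label{Edgeworth}
For $\alpha>m\ge3$,
\[
 c\,\omega_n\le\sup_{x\in\RR}
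 \bigg|\PP\Big\{\frac{S_n-\mu_1n}{\sigma\sqrt n}\le x\Big\}-\Phi_{m,n}(x)\bigg|
 \le C\omega_n+o\big(n^{-(m-2)/2}\big).
\]
Thus the usual remainder $o(n^{-(m-2)/2})$ holds if and only if
$\omega_n=o(n^{-(m-2)/2})$. In particular, it holds for every transcendental
$\theta$.
\end{thm}

\section{Proof of Theorems \ref{lattice} and \ref{Edgeworth}}

We begin with Theorem \ref{lattice}, and now take $T:=2\pi/\eta$. Since the
integer translates of $\chi$ add up to $1$, the integral
$\int\chi(u)\ee^{2\pi\ii ku}\,\dd u$ equals $1$ for $k=0$ and vanishes for all
other $k\in\ZZ$. Hence
\begin{equation}\label{inv}
 \frac1\eta\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}=x\Big\}
 =\frac1{2\pi}\int\ee^{-\ii tx}\chi(t/T)\bff_n(t)\,\dd t,
 \qquad x\in\mathcal X_n .
\end{equation}
The bound \eqref{mid} holds for $|t|\le3T/4$. So \eqref{split} and Lemmas
\ref{fdiff} and \ref{gdiff} give
$\|\chi(t/T)\bff_n-\bg_{n,\ell-1}\|_*=O(\rho_n^\ell)$. The first statement now
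follows from \eqref{inv}, Fourier inversion for $G_{n,\ell-1}'$, and
\eqref{decay}.

For the second statement, put $\varsigma_\ell(z):=\sum_{k<\ell}s_kz^{2k}$ and
\[
 \varphi(t):=\frac{\chi(t/T)\varsigma(\eta t)\bff_n(t)
 -\varsigma_\ell(\eta t)\bg_{n,\ell-1}(t)}t .
\]
We have $\eta^2\le C\rho_n$. So, after decreasing $c_1$ if necessary,
$|\eta\tau|\le1$ on $\Omega_n$, and there
$|\varsigma(\eta\tau)-\varsigma_\ell(\eta\tau)|\le C\rho_n^\ell U^{2\ell}$. By
Lemma \ref{Cauchy}, the function
\[
 \Psi_n:=\ee^Y\Big(\varsigma(\eta\tau)\ee^{nH(v,w)}
 -\varsigma_\ell(\eta\tau)\sum_{m<\ell}\Pi_m\Big)
\]
satisfies \eqref{Psi}. With the corresponding $D_n$, the numerator of $\varphi$
equals
\[
 D_n+\big(\chi(t/T)-\chi(t/V)\big)\varsigma(\eta t)\bff_n
 -\big(1-\chi(t/V)\big)\varsigma_\ell(\eta t)\bg_{n,\ell-1}.
\]
As $\varsigma$ is smooth on $[-3\pi/2,3\pi/2]$, Lemmas \ref{fdiff} and
\ref{gdiff} and \eqref{mid} show that $\|\varphi\|_*=O(\rho_n^\ell)$.

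Let $\Theta(x):=\frac{\ii}{2\pi}\int\ee^{-\ii tx}\varphi(t)\,\dd t$. The
Fourier--Stieltjes transform of $\widetilde G_{n,\ell-1}$ is
$\varsigma_\ell(\eta t)\bg_{n,\ell-1}(t)$, and
$2\sin(\eta t/2)\varsigma(\eta t)/t=\eta$. So by \eqref{inv}, for
$x\in\mathcal X_n$, the increment of $\Theta+\widetilde G_{n,\ell-1}$ over
$[x-\eta/2,x+\eta/2]$ equals the jump of $F_n$ at $x$. Both functions vanish at
$-\infty$. Summation gives
$F_n(x)=\widetilde G_{n,\ell-1}(x^*)+\Theta(x^*)$ for all $x\in\RR$, and
\eqref{decay} completes the proof of Theorem \ref{lattice}. \qed

\medskip
In Theorem \ref{Edgeworth}, the lower bound follows from Lemma \ref{atom} and
the continuity of $\Phi_{m,n}$. Let $f_n$ be the characteristic function of
$(S_n-\mu_1n)/(\sigma\sqrt n)$, and let $u_n$ be the Fourier--Stieltjes
transform of $\Phi_{m,n}$. We use the following standard estimate, which
requires only $\EE|X|^m<\infty$; see Bhattacharya and Ranga Rao
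\cite[Section 9]{BR}. There is an $\vare>0$ such that
\[
 \int_0^{\vare\sqrt n}\frac{|f_n(t)-u_n(t)|}t\,\dd t=o\big(n^{-(m-2)/2}\big).
\]
Apply \eqref{Esseen} with $T=A_n$ if $\theta$ is algebraic, and with $T=n^m$
otherwise. The derivative of $\Phi_{m,n}$ is bounded uniformly in $n$, and the
integral of $|u_n(t)|/t$ over $t\ge\vare\sqrt n$ is exponentially small. Since
$\alpha>2$, in the algebraic case we have $B_1\asymp\sqrt n$. So Lemma
\ref{psi}, together with Lemma \ref{alg} or Lemma \ref{trans}, gives
\[
 \int_{\vare\sqrt n}^T\frac{|f_n(t)|}t\,\dd t
 =\int_{\vare/\sigma}^{T/(\sigma\sqrt n)}\frac{|\bff(s)|^n}s\,\dd s
 =O(\omega_n+n^{-m}).
\]
This proves the upper bound. \qed

\end{document}
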